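\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cost}{\operatorname{\mathsf{cost}}}
\newcommand{\depth}{\operatorname{\mathsf{depth}}}
\newcommand{\rank}{\operatorname{\mathsf{rank}}}
\newcommand{\sw}{\operatorname{\mathsf{sw}}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\mycase}[1]{\medskip\par\noindent\underline{Case #1}: }

\title{Optimal Search Trees with Two-Way Comparisons\\ in Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an $O(n^3)$-time algorithm for optimal search trees with two-way comparisons, improving the previous bound of $O(n^4)$. It allows arbitrary non-negative weights and unsuccessful queries. It rests on a structural theorem: in some optimal tree, the keys removed by equality tests above an inequality comparison are determined by the node's interval and the two items that the comparison separates. We also show that an $O(n^\gamma)$-time algorithm would find minimum-weight $3\kappa$-cliques in $M$-vertex graphs in time $O(M^{\gamma(\kappa+4)})$. So, under the combinatorial clique hypothesis, the exponent $3$ is optimal for combinatorial algorithms. Finally, for polynomially bounded integer weights, we reduce the problem to min-plus matrix products, which gives a truly subcubic algebraic algorithm.
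\end{abstract}

\section{Introduction}

A static search tree is built once, for known keys and known query frequencies, and is \emph{optimal} if it minimizes the expected number of comparisons per query. With three-way comparisons, Knuth's algorithm finds an optimal tree in $O(n^2)$ time~\cite{Knuth71}. With inequality comparisons only, $O(n\log n)$ time suffices~\cite{HT}.

This paper concerns trees with \emph{two-way} comparisons, in which each node does either an inequality comparison or an equality test~\cite[\S6.2.2, ex.~33]{Knuth98}. Anderson, Kannan, Karloff and Ladner~\cite{AKKL} gave an $O(n^4)$-time algorithm for the variant in which every query is a key. Chrobak, Golin, Munro and Young~\cite{CGMY} simplified it and extended it to unsuccessful queries. To our knowledge, no better bound has been published for general weights.

\paragraph{Difficulties introduced by equality tests.}
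The queries that reach a node form an interval with \emph{holes}, one for each earlier equality test to a key in the interval. By~\cite{AKKL,CGMY}, the holes can be taken to be the heaviest keys of the interval. A subproblem is then given by two endpoints and a number of holes. There are $O(n^3)$ subproblems, and each has $O(n)$ inequality comparisons to try.

Atalig, Chrobak, Mousavian, Sgall and Vesel\'y~\cite{ACMSV} studied whether this dynamic program can be sped up. For weights in $[1,R]$ they obtained time $O(n^3\log(nR))$, and $O(n^3)$ for constant $R$. This gives no improvement when the weights grow geometrically. They also showed that the quadrangle inequality, which underlies Knuth's speedup, fails for two-way comparisons, as do several related properties.

\paragraph{New results.}
Instead of asking which comparison is best for a given set of holes, we ask which set of holes is best for a given comparison. Theorem~\ref{thm:level} shows that the answer minimizes an explicit function of the weights, one that does not involve the rest of the tree. Each comparison therefore needs to be tried only once per interval. The minimizer is monotone in the interval, so all minimizers can be tabulated quickly. The result is an $O(n^3)$-time algorithm for arbitrary weights (Corollary~\ref{cor:main}).

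It is natural to hope for $O(n^2)$, as in the three-way case. Theorem~\ref{thm:clique} gives evidence against this, by a reduction from minimum-weight clique. The \emph{combinatorial clique hypothesis} states that, for all $\kappa\ge3$ and $\delta>0$, no algorithm that avoids fast matrix multiplication and similar algebraic methods detects $\kappa$-cliques in $M$-vertex graphs in time $O(M^{\kappa-\delta})$; see~\cite{ABV}. Under this hypothesis, no such algorithm finds optimal trees in time $O(n^{3-\varepsilon})$, even for integer weights $O(n^3)$. An $O(n^2)$-time algorithm of any kind would find minimum-weight $3\kappa$-cliques in time $O(M^{2\kappa+8})$.

Algebraic methods do help. Theorem~\ref{thm:minplus} shows that, for polynomially bounded integer weights, the problem is no harder than min-plus matrix multiplication, up to a factor $O(\log^2 n)$. With the recent algorithm of Alman and Vassilevska Williams~\cite{AV}, this gives time $O(n^{2.9995}\log^2 n)$.

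\paragraph{Other related work.}
Our algorithm prunes the recurrence of~\cite{CGMY}. We use the side-weights of~\cite{AKKL}, a refinement of the perturbation argument of~\cite{CGMY}, and the telescoping argument of~\cite{Knuth71}. The reduction splits a clique into three groups of vertices, as Abboud, Backurs and Vassilevska Williams do for parsing~\cite{ABV}. Its starting point, Lemma~\ref{lem:kraft}, is an analogue of the Kraft-type condition for alphabetic codes~\cite{Yeung}. Solving interval recurrences by matrix products goes back to Valiant~\cite{Valiant}.

Dagan et al.~\cite{DFGM} show that two-way comparisons achieve cost within $1$ of the entropy, for successful queries. Chrobak and Young~\cite{CY} give an $O(n^4)$-time algorithm for a more general classification problem, which we do not address.

\paragraph{Formal problem statement.}
An instance is a sequence of \emph{items} $1,\ldots,N$ with weights $w_x\ge0$. Exactly $n$ items are \emph{keys}, and the others are \emph{gaps} (inter-key intervals). We write $w(S)$ for the total weight of a set $S$ of items.

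Each internal node of a tree is either an \emph{equality test} to a key, or a \emph{cut after $a$}, which sends the items $x\le a$ left and the others right. Each leaf is reached by exactly one item. Let $S_u$ be the set of items that reach node $u$, let $w(u)=w(S_u)$, and let $T_u$ be the subtree at $u$. The goal is to minimize
\[
\cost(T)=\sum_x w_x\depth_T(x)=\sum_{u\text{ internal}} w(u).
\]
Adding, subtracting or comparing two numbers takes unit time.

\paragraph{The three variants.}
In the \emph{full variant}, $N=2n+1$ and the items alternate gap, key, \ldots, key, gap. With operators $\{<,=\}$, a cut after $a$ is \emph{permitted} only if $a$ is a gap. With operators $\{<,\le,=\}$, every cut is permitted. In the \emph{successful-queries variant}, all $N=n$ items are keys and every cut is permitted. Trees use only permitted cuts. All our results hold for all three variants.

\section{The Dynamic-Programming Algorithm}\label{sec:dp}

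Give the keys \emph{ranks} $1,\ldots,n$ in order of non-decreasing weight, with ties broken arbitrarily. Give every gap rank $0$. For $0\le h\le n$ let
\[
S(i,j,h)=\{x\in[i,j]:\rank(x)\le h\}.
\]
For items $a<b$, let $H(a,b)$ be the set of $h\in[0,n]$ for which $S(a,b,h)=\{a,b\}$. This is an interval of integers. Call $(a,b)$ a \emph{candidate} if $H(a,b)\ne\emptyset$ and the cut after $a$ is permitted. In a candidate, either $a$ is the nearest item left of $b$ with rank at most $\rank(b)$, or the mirror statement holds. So there are at most $2N$ candidates.

For distinct items $x,y$, let $\mu(x,y)$ be the weight of the one with lower rank, or $0$ if both are gaps. Fix a candidate $(a,b)$ and an interval $[i,j]\supseteq[a,b]$. For $h\in H(a,b)$ define
\[
L_h=S(i,a,h),\qquad R_h=S(b,j,h),\qquad X(h)=\sum_{x\in L_h}\sum_{y\in R_h}\mu(x,y),
\]
\[
F(h)=w(L_h)+w(R_h)-X(h).
\]
Informally, $F(h)$ is the net price of making the cut when $S(i,j,h)$ remains. The cut itself costs $w(L_h)+w(R_h)$. If all remaining keys were then tested in order of decreasing rank, it would save $X(h)$, because items would no longer pay for tests to keys on the other side.

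If $h-1,h\in H(a,b)$ and $k$ is the key of rank $h$, then
\begin{equation}\label{eq:step}
F(h)-F(h-1)=\begin{cases}
w_k-w(R_h)&\text{if }k\in L_h,\\
w_k-w(L_h)&\text{if }k\in R_h,\\
0&\text{if }k\notin[i,j].
\end{cases}
\end{equation}
Define the \emph{canonical level} $\lambda(i,a,b,j)$ to be the smallest $h\in H(a,b)$ that minimizes $F(h)$.

The algorithm tabulates all canonical levels. It then returns $C(1,N,n)$, where $C$ is defined as follows.
\begin{enumerate}[(a)]
\item If $S(i,j,h)$ is empty then $C(i,j,h)=\infty$. If it has one item then $C(i,j,h)=0$.
\item Otherwise, if $h>0$ and the key of rank $h$ is not in $[i,j]$, then $C(i,j,h)=C(i,j,h-1)$.
\item Otherwise,
\[
C(i,j,h)=w(S(i,j,h))+\min\begin{cases}
C(i,j,h-1)\quad\text{(only if $h>0$)},\\[2pt]
\min_{(a,b)}\;C(i,a,h)+C(a+1,j,h).
\end{cases}
\]
The inner minimum is over the candidates with $i\le a<b\le j$ and $\lambda(i,a,b,j)=h$. An empty minimum is $\infty$.
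\end{enumerate}
A tree of this cost is recovered by tracing back the minimizers.

\paragraph{Correctness.}
The two options in (c) are an equality test to the key of rank $h$ and a cut after $a$. So each finite $C(i,j,h)$ is the cost of some tree for $S(i,j,h)$.

Conversely, let $T$ be the optimal tree given by Theorem~\ref{thm:level} in Section~\ref{sec:structure}. That theorem says that the test at each internal node $u$ is one of the options in (c), for the node's interval $[i,j]$ and the largest rank in $S_u$. By (b) and induction from the leaves, $C(i,j,h)\le\cost(T_u)$ whenever $S(i,j,h)=S_u$. At the root this gives $C(1,N,n)\le\cost(T)$.

\paragraph{Running time.}
For each interval $[i,j]$, each candidate is used for at most one $h$. So, given the canonical levels, the recurrence takes $O(n^3)$ time. To find the levels we use the following lemma.

\begin{lemma}\label{lem:mono}
For a fixed candidate $(a,b)$, enlarging $[i,j]$ does not decrease $\lambda(i,a,b,j)$.
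\end{lemma}
\begin{proof}
By symmetry, consider adding the item $x=i-1$. This adds to $F(h)$ the amount
\[
G(h)=\begin{cases}0&\text{if }h<\rank(x),\\ w_x-\sum_{y\in R_h}\mu(x,y)&\text{otherwise.}\end{cases}
\]
Let $g=\lambda(i,a,b,j)$. It suffices to show $G(g)\le G(h)$ for each $h<g$ in $H(a,b)$, since then $F(g)+G(g)<F(h)+G(h)$. If $\rank(x)>g$, both values are $0$. If $\rank(x)\le h$, the inequality holds because $R_h\subseteq R_g$.

In the remaining case $h<\rank(x)\le g$, so $x$ is a key and $G(h)=0$. Let $k$ be the key of rank $g$. Since $F(g)<F(g-1)$, Equation~\eqref{eq:step} shows that either $k\in R_g$ or $w(R_g)>w_k$. Either way, $w(R_g)\ge w_k\ge w_x$. The sum $\sum_{y\in R_g}\mu(x,y)$ has a term $w_x$ if some $y\in R_g$ outranks $x$, and equals $w(R_g)$ otherwise. Hence $G(g)\le0$.
\end{proof}

Tabulate $w(S(i,j,h))$ and $Q(i,j,h)=\sum\mu(x,y)$, summed over pairs $x<y$ in $S(i,j,h)$. This takes $O(n^3)$ time, because inserting the key of rank $h$ increases $Q$ by $w(S(i,j,h-1))$. Now $X(h)=Q(i,j,h)-Q(i,a,h)-Q(b,j,h)$, so any value of $F$ is available in constant time.

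Fix $(a,b)$ and abbreviate $\lambda(i,a,b,j)$ to $\lambda(i,j)$. Set $\lambda(a+1,j)=\min H(a,b)$ and $\lambda(i,N+1)=\max H(a,b)$. By Lemma~\ref{lem:mono},
\[
\lambda(i+1,j)\le\lambda(i,j)\le\lambda(i,j+1).
\]
Process the pairs $(i,j)$ in order of decreasing $i+j$, and find $\lambda(i,j)$ by scanning this range. The range for $(i+1,j-1)$ ends where the range for $(i,j)$ begins. So all scans with a given value of $i+j$ take $O(n)$ time together. This is $O(n^2)$ time per candidate, and $O(n^3)$ in total.

\begin{corollary}\label{cor:main}
In each variant, and for arbitrary non-negative weights, an optimal two-way-comparison search tree can be computed in $O(n^3)$ time.
\end{corollary}

\section{Statement and Proof of Theorem~\ref{thm:level}}\label{sec:structure}

Assign an \emph{interval} to each node. The root gets $[1,N]$. The children of an equality test inherit its interval. If a node with interval $[i,j]$ cuts after $a$, its children get $[i,a]$ and $[a+1,j]$. For an internal node $u$, each item of its interval that is not in $S_u$ is a key tested at an ancestor of $u$. We call these keys the \emph{holes} of $u$. The \emph{level} of $u$ is the largest rank in $S_u$.

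Call a tree \emph{tidy} if it has the following two properties.
\begin{itemize}
\item The parent of a key's leaf is an equality test to that key. If two key leaves are siblings, the test is to the one of higher rank.
\item If $u$ cuts after $a$, then $a\in S_u$.
\end{itemize}
Any tree can be made tidy by changing tests, without changing any set $S_u$. (With operators $\{<,=\}$ in the full variant the second property is automatic, since gaps are never holes.)

\begin{theorem}\label{thm:level}
There is a tidy optimal tree in which each internal node $v$, with interval $[i,j]$ and level $h$, has $S_v=S(i,j,h)$ and satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item $v$ is an equality test to the key of rank $h$.
\item $v$ cuts after $a$, and $h=\lambda(i,a,b,j)$, where $b$ is the successor of $a$ in $S_v$.
\end{enumerate}
\end{theorem}

The new part is the equation in (ii); the rest is essentially the main structural result of~\cite{CGMY}. The \emph{side-weight} $\sw(u)$ of an equality test is the weight of its key. The side-weight of a cut is the weight of its lighter child. We use the following known lemma, whose short proof is recalled in Appendix~\ref{app:side}.

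\begin{lemma}[{\cite[Lemma 2]{AKKL}, \cite[Lemma 2]{CGMY}}]\label{lem:side}
In an optimal tree, if $p$ is the parent of an internal node $u$, then $\sw(p)\ge\sw(u)$.
\end{lemma}

Applying it along the path from $u$ to the parent of a key's leaf shows that, in a tidy optimal tree,
\begin{equation}\label{eq:key}
w_k\le\sw(u)\qquad\text{for every internal node $u$ and every key $k\in S_u$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Assume for now that the key weights are distinct, and let $T$ be any tidy optimal tree. By~\eqref{eq:key}, each equality test is to the highest-ranked key that reaches it. So the holes of an internal node $v$ outrank all items in $S_v$, and $S_v=S(i,j,h)$.

Let $v$ be a cut, with $i,a,b,j,h$ as in the theorem. Then $(a,b)$ is a candidate and $h\in H(a,b)$. We claim that
\begin{equation}\label{eq:claim}
F(h)\le F(g)\qquad\text{for all }g\in H(a,b).
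\end{equation}
Suppose not. We obtain a cheaper tree by moving the cut up or down.

\mycase{1} \emph{$F(g)<F(h)$ for some $g>h$.}
Take the smallest such $g$, and let $k$ be the key of rank $g$. Then $F(g)<F(g-1)$. By~\eqref{eq:step} and symmetry, we may assume that $k\in R_g$ and $w(L_g)>w_k$.

The key $k$ is a hole of $v$, so it is tested at an ancestor $u$ of $v$. Equality tests along a path occur in order of decreasing rank, so $S_u\cap[i,j]=L_g\cup R_g$. Call an item of $S_u$ \emph{left} if it is at most $a$ and \emph{right} if it is at least $b$. Every item of $S_u$ is one or the other. Call it \emph{inner} if it lies in $[i,j]$, and \emph{outer} otherwise.

Let $u=u_1,\ldots,u_t$ be the path from $u$ to the parent of $v$. Let $P_s$ be the set of items that leave the path to $v$ at $u_s$. Each $P_s$ is either a single inner key or a set of outer items, all on the same side. Call $u_s$ left or right, and inner or outer, according to $P_s$.

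Rebuild $T_u$ with the cut of $v$ at its root. On the left branch put the left nodes $u_s$, in their original order and each with its subtree for $P_s$, followed by the left subtree of $v$. Do the same on the right. The result is a valid tree. The weight of the cut increases by
\begin{equation}\label{eq:increase}
w(u)-w(v)=w(L_g\cup R_g)-w(L_h\cup R_h)+w(\text{outer items}).
\end{equation}
In exchange, each $u_s$ loses the items on the side opposite to its own. We count three disjoint parts of this saving.
\begin{itemize}
\item The inner nodes test the keys of $[i,j]$ with ranks in $(h,g]$, in decreasing order. The inner items that they lose have total weight $X(g)-X(h)$, counted with multiplicity.
\item The right node $u_1$ loses all outer left items.
\item Let $u_s$ be an outer right node. If some left node precedes it, that node loses $P_s$. Otherwise $u_s$ itself loses all of $L_g$, and we check that $w(L_g)\ge w(P_s)$. By Lemma~\ref{lem:side}, $\sw(u_s)\le\sw(u)=w_k<w(L_g)$. The child of $u_s$ on the path contains $L_g$, so it does not determine the side-weight. Hence $w(P_s)=\sw(u_s)<w(L_g)$.
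\end{itemize}
The total saving is thus at least $X(g)-X(h)+w(\text{outer items})$. Subtracting~\eqref{eq:increase}, the cost drops by at least $F(h)-F(g)>0$, a contradiction.

\mycase{2} \emph{$F(g)<F(h)$ for some $g<h$.}
Call an item \emph{low} if its rank is at most $g$, and \emph{high} otherwise. High items are keys, and $a$ and $b$ are low. Write $A^\circ$ for the set of low items of a set $A$. For $A\subseteq L_h$ and $B\subseteq R_h$ let
\[
\Phi(A,B)=w(A^\circ)+w(B^\circ)+\sum_{\substack{x\in A,\ y\in B\\ x\text{ or }y\text{ high}}}\mu(x,y).
\]
We prove the following by induction on $|A|+|B|$.
\begin{quote}
Let $p$ be on the path from the left child of $v$ to the leaf of $a$. Let $q$ be on the path from the right child of $v$ to the leaf of $b$. Put $A=S_p$ and $B=S_q$. Then some tree for $A\cup B$ has cost at most $\cost(T_p)+\cost(T_q)+\Phi(A,B)$.
\end{quote}
This suffices. For the two children of $v$ we have $\Phi(L_h,R_h)=w(v)+F(g)-F(h)<w(v)$, so the statement gives a tree cheaper than $T_v$.

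Joining $T_p$ and $T_q$ by the cut after $a$ adds $w(A)+w(B)$ to their costs. If there are no high items, this equals $\Phi(A,B)$ and we are done. Otherwise let $k$ be the highest-ranked item of $A\cup B$. By symmetry assume $k\in A$.

\mycase{2.1} \emph{$w(B^\circ)\ge w_k$.}
In $\Phi(A,B)$, the pairs containing $k$ contribute $w(B)$. Each other high $x\in A$ contributes at least $w(B^\circ)\ge w_x$, through its pairs with $B^\circ$. The first two terms contribute at least $w(A^\circ)+w_k$. So $\Phi(A,B)\ge w(A)+w(B)$, and joining the two trees by the cut again suffices.

\mycase{2.2} \emph{$w(B^\circ)<w_k$.}
The node $p$ is internal, since $A$ contains both $a$ and $k$. Let $P$ be the set of items reaching the child of $p$ that does not lead to $a$. If $p$ is an equality test, then $P=\{k\}$. If $p$ is a cut, then $P$ is its left side, and $w(P)\ge\sw(p)\ge w_k$ by~\eqref{eq:key}. In both cases $w(P)\ge w_k$, and the test at $p$ separates $P$ from $(A\setminus P)\cup B$.

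Put this test at the root, keep the subtree for $P$, and apply induction to $(A\setminus P)\cup B$. The resulting tree costs at most
\[
\cost(T_p)+\cost(T_q)+w(B)+\Phi(A\setminus P,B).
\]
It remains to show that the terms of $\Phi(A,B)$ involving $P$ sum to at least $w(B)$. For each high $y\in B$, the sum $\sum_{x\in P}\mu(x,y)$ either has a term $w_y$ or equals $w(P)\ge w_k\ge w_y$. This accounts for the high items of $B$. If $P$ has a high item, its pairs with $B^\circ$ contribute $w(B^\circ)$. If not, the first term of $\Phi$ includes $w(P)\ge w_k>w(B^\circ)$. This completes the induction and proves~\eqref{eq:claim}.

\medskip
Finally, consider arbitrary weights. Add $\varepsilon^{\,n+1-\rank(k)}$ to the weight of each key $k$, for a small $\varepsilon>0$. The key weights become distinct and remain consistent with the ranks. Let $T$ be a tidy optimal tree for the perturbed weights, and let $F_\varepsilon$ denote $F$ for these weights. There are finitely many trees, so for small enough $\varepsilon$ the tree $T$ is also optimal for the original weights. Likewise,~\eqref{eq:claim} for $F_\varepsilon$ implies~\eqref{eq:claim} for $F$.

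Now let $g<h$ be in $H(a,b)$. The weight of the key of rank $h$ has coefficient $1$ in $F(h)$ and does not occur in $F(g)$. All other items involved have lower rank. Hence
\[
0\ge F_\varepsilon(h)-F_\varepsilon(g)=F(h)-F(g)+\varepsilon^{\,n+1-h}+O(\varepsilon^{\,n+2-h}),
\]
which for small $\varepsilon$ forces $F(h)<F(g)$. So $h$ is the smallest minimizer of $F$.
\end{proof}

\paragraph{Remarks.}
Case 1 modifies the tree above $v$, so it uses the optimality of all of $T$ and not only of $T_v$. Accordingly, we do not claim that $C(i,j,h)$ is the optimal cost for every set $S(i,j,h)$. It is optimal for the subproblems that occur in $T$, which is all that is needed.

The monotonicity in Lemma~\ref{lem:mono} is that of the best level for a fixed cut. The counterexamples in~\cite{ACMSV} concern optimal costs and optimal cuts, so there is no conflict.

\section{A Reduction from Minimum-Weight Clique}\label{sec:clique}

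\begin{theorem}\label{thm:clique}
Fix $\kappa\ge1$ and any of the three variants. Let integers $e(u,v)$ be given for $0\le u,v<M$, with $|e(u,v)|\le U$ and $U\ge1$. With $O(M^{\kappa+4})$ arithmetic operations one can construct an integer $\Gamma$ and an instance with $n=O(M^{\kappa+4})$ keys and positive integer weights $O(Un^3)$, whose optimal cost is
\[
\Gamma+\min_{v_1,\ldots,v_{3\kappa}}\ \sum_{p<q}e(v_p,v_q).
\]
\end{theorem}

The proof has three steps. We first characterize the leaf depths of trees by a condition on prefix sums. We then use that condition to make an optimal tree run a nondeterministic counter. Finally, we use the counter to simulate a machine with one register and a stack, which can search for a clique. Logarithms are to base $2$.

\begin{lemma}\label{lem:kraft}
Give each item $x$ a \emph{size} $s_x$ that is a power of two, such that the total size $Z$ is also a power of two. Let $\pi_x=\sum_{y<x}s_y$. Say that a tree \emph{realizes} the sizes if $\depth(x)=\log(Z/s_x)$ for all $x$.
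\begin{enumerate}[(a)]
\item In any variant, if some tree realizes the sizes, then $\pi_x\bmod 2s_x\le s_x$ for all $x$.
\item In the full variant with operators $\{<,=\}$, some tree realizes the sizes if $\pi_x\bmod 2s_x<s_x$ for every key and $\pi_x\bmod s_x=0$ for every gap.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The items reaching a node of depth $d$ have total size $Z/2^d$. Let $p$ be the parent of the leaf of $x$, so $S_p$ has size $2s_x$. Each set of items that leaves the path from the root to $p$ has size divisible by $2s_x$. It is a single key or lies on one side of $S_p$, so it is entirely before or entirely after $x$. Thus, modulo $2s_x$, $\pi_x$ is the total size of the items of $S_p$ before $x$. That total is at most $s_x$.

(b) Use induction, over subsequences of the items that satisfy the conditions. A single item is a leaf, so assume there are at least two. At most one key has size $Z/2$, since the second of two such keys would violate its condition. If there is one, test it for equality. Otherwise, each key's span $[\pi_x,\pi_x+s_x]$ lies in an aligned block of length $2s_x\le Z/2$ and ends strictly before that block does. Each gap's span is an aligned block of length at most $Z/2$. So some gap's span ends at $Z/2$, and we cut after that gap. In both cases the remaining prefix sums change by $0$ or $Z/2$, which preserves the conditions.
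\end{proof}

\paragraph{Scripts.}
A \emph{script} is a sequence of steps that act on a counter $Y$, initially $0$. There are three kinds of steps, where $r\ge0$ and $p$ are integers.
\begin{itemize}
\item $\op{tick}$ adds $1$ to $Y$.
\item $\op{probe}(r)$ fails if bit $r$ of $Y$ is $1$, and otherwise adds $2^r+1$ to $Y$.
\item $\op{choice}(r,p)$ either does $\op{probe}(r)$, or does $\op{probe}(r+1)$ and pays $p$.
\end{itemize}
A \emph{run} selects an option at each choice so that no step fails. For a power of two $Z$, a script is \emph{$Z$-closed} if it has a run and every run ends with $Y=Z/4-1$.

\begin{lemma}\label{lem:script}
Let a $Z$-closed script have $t$ steps, and let $P$ be the sum of $|p|$ over its choices. In each variant, one can construct with $O(t)$ operations an instance with $\Theta(t)$ keys and positive integer weights $O((P+1)Z)$, whose optimal cost is a known integer plus the minimum total payment of a run.
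\end{lemma}
\begin{proof}
We list the items with their \emph{admissible} sizes. Start with a gap of size $2$. Each step contributes a key, a gap, a key and a gap. Their sizes are $(1,1,1,1)$ for a tick and $(2^{r+2},2,1,1)$ for $\op{probe}(r)$. The step $\op{choice}(r,p)$ is like $\op{probe}(r)$, except that its first key is \emph{flexible}: both $2^{r+2}$ and $2^{r+3}$ are admissible. End with a key and a gap of size $1$. In the successful-queries variant, declare all items to be keys.

For any selection of admissible sizes, the prefix sum before a step is $4Y+2$. Now $(4Y+2)\bmod 2^{r+3}$ never equals $2^{r+2}$, and it is less than $2^{r+2}$ exactly when bit $r$ of $Y$ is $0$. So, by Lemma~\ref{lem:kraft}(a), a tree that realizes admissible sizes yields a run. Conversely, a run yields sizes with total $Z$ that satisfy Lemma~\ref{lem:kraft}(b). The resulting tree is valid in all three variants.

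Let $\Lambda=2P+1$, and let $s_x$ be the smallest admissible size of $x$. Set $w_x=4\Lambda s_x-p$ if $x$ is flexible with payment $p$, and $w_x=3\Lambda s_x$ otherwise. Define
\[
f_x(\sigma)=w_x\log(Z/\sigma)+4\Lambda\sigma .
\]
In any tree the numbers $\sigma_x=Z/2^{\depth(x)}$ sum to $Z$, so the tree's cost is
\[
\Gamma_0+\sum_x\bigl(f_x(\sigma_x)-f_x(s_x)\bigr),\qquad\text{where }\Gamma_0=\sum_xf_x(s_x)-4\Lambda Z.
\]
Doubling $\sigma$ changes $f_x(\sigma)$ by $4\Lambda\sigma-w_x$, which is increasing in $\sigma$. It follows that $f_x(\sigma_x)-f_x(s_x)$ equals $p$ if $x$ is flexible and $\sigma_x=2s_x$, and is at least $\Lambda$ if $\sigma_x$ is not admissible. So a tree that realizes a run costs $\Gamma_0$ plus the run's payment, which is at most $\Gamma_0+P$. Every other tree costs at least $\Gamma_0+\Lambda-P>\Gamma_0+P$.
\end{proof}

\paragraph{Programs.}
A \emph{program} is a sequence of instructions that act on a $B$-bit register $\rho$, initially $0$, and a stack of bits, initially empty. Below, $c$ and $p$ are integers, $|c|<2^B$, and $0\le r<B$.
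\begin{itemize}
\item $\op{add}(c)$ adds $c$ to $\rho$.
\item $\op{maybe}(c)$ either adds $c$ to $\rho$ or does nothing.
\item $\op{if}(r,c,p)$ adds $c$ to $\rho$ and pays $p$, provided bit $r$ of $\rho$ is $1$.
\item $\op{push}(r)$ pushes a copy of bit $r$ of $\rho$.
\item $\op{pop}(c)$ pops a bit and, if it is $1$, adds $c$ to $\rho$.
\end{itemize}
We require that every execution keeps $0\le\rho<2^B$, never pops an empty stack, and ends with $\rho=0$ and an empty stack. Appendix~\ref{app:compile} proves the next lemma.

\begin{lemma}\label{lem:compile}
A program with $\ell\le2^B$ instructions and maximum stack height $D$ can be converted, with $O(\ell2^B)$ operations, into a $Z$-closed script with $O(\ell2^B)$ steps, at least $2^B$ of them ticks, where $Z=O(\ell2^{B+D})$. The minimum total payment and the sum of $|p|$ are unchanged.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
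By duplicating vertices, assume that $M$ is a sufficiently large power of two. From its low end, the register holds $\kappa$ \emph{vertex fields} and two \emph{scratch fields}, of $\log M$ bits each, and then one \emph{guard bit}. So $B=(\kappa+2)\log M+1$.

The instruction $\op{if}(r,-2^r,0)$ clears bit $r$. If bit $r'$ is clear, then $\op{maybe}(2^{r'})$ sets it arbitrarily, $\op{if}(r,2^{r'},0)$ copies bit $r$ into it, and $\op{pop}(2^{r'})$ pops into it. So a field can be cleared, guessed, copied, pushed or popped with $O(\log M)$ instructions.

Suppose the scratch fields hold $u$ and $v$. Read them as one number $z=uM+v$, and write $e(z)$ for $e(u,v)$. To \emph{charge} this pair, do the following for $s=1,\ldots,M^2-1$:
\[
\op{add}\bigl((M^2-s)M^\kappa\bigr),\qquad \op{if}\bigl(B-1,\,0,\,e(s)-e(s-1)\bigr),\qquad \op{add}\bigl(-(M^2-s)M^\kappa\bigr).
\]
The first instruction sets the guard bit exactly when $z\ge s$. So the total payment is $e(z)-e(0)$, and the register is restored.

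The program has three phases. Each begins by guessing a group of $\kappa$ vertices in the vertex fields and charging all pairs within the group. Each ends by clearing the register. In between, the phases do the following.
\begin{enumerate}
\item The first phase pushes its group twice.
\item The second pops one copy of the first group, one vertex at a time, into a scratch field. It charges each popped vertex against each vertex of its own group. It then pushes its own group.
\item The third pops the second group and then the first. It charges each popped vertex against each vertex of its own group.
\end{enumerate}
An execution that guesses $v_1,\ldots,v_{3\kappa}$ pays $\sum_{p<q}e(v_p,v_q)-\binom{3\kappa}{2}e(0)$.

Here $\ell=O(M^2)$, $2^B=2M^{\kappa+2}$, $D=2\kappa\log M$ and $P=O(UM^2)$. Lemmas~\ref{lem:compile} and~\ref{lem:script} give an instance with $M^{\kappa+2}\le n=O(M^{\kappa+4})$ and weights $O(UM^{3\kappa+6})=O(Un^3)$.
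\end{proof}

\begin{corollary}\label{cor:lower}
Suppose that, in some variant, the optimal cost can be computed in time $O(n^\gamma)$ for polynomially bounded integer weights. Then, for each fixed $\kappa$, the minimum weight of a $3\kappa$-clique in an $M$-vertex graph with polynomially bounded integer edge weights can be computed in time $O(M^{\gamma(\kappa+4)})$. For detecting a $3\kappa$-clique, an algorithm for weights $O(n^3)$ suffices.
\end{corollary}
\begin{proof}
Give non-edges and the pairs $(u,u)$ a prohibitively large value of $e$. For detection, use $e=0$ on edges and $e=1$ on all other pairs.
\end{proof}

\paragraph{Remarks.}
The reduction is combinatorial, and $\gamma(\kappa+4)<3\kappa$ for large $\kappa$ whenever $\gamma<3$. So a combinatorial algorithm with $\gamma<3$ would refute the combinatorial clique hypothesis. Any algorithm with $\gamma$ below the matrix multiplication exponent $\omega$ would, for large $\kappa$, beat the $M^{\omega\kappa+o(1)}$ bound of Ne\v set\v ril and Poljak for unweighted cliques~\cite{NP}, and would do so even with weights. We do not assume that minimum-weight $3\kappa$-clique needs time $M^{3\kappa-o(1)}$; that assumption is false by~\cite{AV}.

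\section{A Subcubic Algorithm for Polynomially Bounded Weights}\label{sec:minplus}

The \emph{min-plus product} of matrices $A$ and $A'$ has entries $\min_a (A[i,a]+A'[a,j])$.

\begin{theorem}\label{thm:minplus}
Let $\gamma>2$. Suppose that min-plus products of $N\times N$ matrices, with entries that are $\infty$ or polynomially bounded integers, can be computed in time $O(N^\gamma)$. Then, for polynomially bounded integer weights, an optimal tree can be computed in time $O(n^\gamma\log^2n)$.
\end{theorem}

Alman and Vassilevska Williams~\cite{AV} solve all-pairs shortest paths with polynomially bounded integer weights, and hence such products, in time $O(N^{2.9995})$. So the theorem applies with $\gamma=2.9995$. See~\cite{SY} for a further improvement of that exponent.

The proof uses the following lemma. It is a version, valid in all three variants, of the threshold bounds in~\cite{AKKL,ACMSV}, and is proved by their rebalancing idea in Appendix~\ref{app:side}.

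\begin{lemma}\label{lem:balance}
Let $u$ be an internal node of an optimal tree. After omitting at most one item, $S_u$ has weight at most $8\sw(u)$. Every internal node four edges below $u$ has weight at most $w(u)/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minplus}]
Replace each weight $w_x$ by $N^2w_x+1$. The depths in any tree sum to less than $N^2$, so an optimal tree for the new weights is optimal for the old ones. Let $T$ be the tree of Theorem~\ref{thm:level} for the new weights. By Lemma~\ref{lem:balance}, its height is $O(\log n)$.

Say that a key has \emph{class} $s$ if its weight is in $[2^s,2^{s+1})$. Let $h_s$ be the number of keys lighter than $2^s$. Consider an internal node $v$ of $T$ with interval $[i,j]$ and $\sw(v)\in[2^s,2^{s+1})$. By~\eqref{eq:key}, its keys are lighter than $2^{s+1}$. By Lemma~\ref{lem:side}, its holes weigh at least $2^s$. So $S_v=S(i,j,h)$, where $h$ is $h_s$ or the rank of a class-$s$ key in $[i,j]$.

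Let $u$ be the highest node on the path from the root to $v$ with $\sw(u)<2^{s+1}$. Every class-$s$ key in $[i,j]$, hole or not, reaches $u$. By Lemma~\ref{lem:balance}, there are at most $16$ such keys.

Let $p_1<\cdots<p_c$ be all keys of class $s$. Put $p_0=0$, and $p_t=N+1$ for $t>c$. The \emph{windows} of class $s$ are the open intervals $(p_t,p_{t+17})$ for $0\le t\le c$. Their total length is $O(N)$, and one of them contains $[i,j]$. A \emph{block} is a pair $(J,h)$, where $J$ is a window of some class $s$, and $h$ is $h_s$ or the rank of a class-$s$ key in $J$. Each window has at most $17$ blocks. We have shown that, for each internal node $v$ with interval $[i,j]$, some block $(J,h)$ has $[i,j]\subseteq J$ and $S_v=S(i,j,h)$.

The algorithm keeps a dictionary of upper bounds on optimal costs. The set $S(i,j,h)$ is stored under $i$, $j$ and its largest rank. Singletons have value $0$. Empty sets and sets not yet stored have value $\infty$. In one \emph{round}, the algorithm does the following for each block $(J,h)$.
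\begin{enumerate}
\item Form the matrix $A$ in which $A[i-1,j]$ is the current value of $S(i,j,h)$ for $[i,j]\subseteq J$, and all other entries are $\infty$.
\item Compute the min-plus product of $A$ with itself, restricting the middle index to permitted cuts.
\item For each $[i,j]\subseteq J$, take the smaller of two numbers: entry $[i-1,j]$ of the product, and the value of $S(i,j,h)$ with its highest-ranked key removed (if it has a key). Add $w(S(i,j,h))$, and store the result if it improves the current value.
\end{enumerate}
Every finite value is the cost of some tree. By induction, after $t$ rounds each node $v$ of $T$ with height at most $t$ has value at most $\cost(T_v)$. So $O(\log n)$ rounds give the optimal cost. A tree is recovered by trying all tests at each of its $O(n)$ nodes.

For fixed $i$ and $h$, one scan over $j$ gives the size, weight and two largest ranks of each $S(i,j,h)$. So a block takes one product and $O(|J|^2\log n)$ further time. If $|J|>\sqrt N$, the entries are polynomial in $|J|$ and we use the fast product. For smaller windows we use the naive product, in total time $O(N^2)$ per class. Each of the $O(\log n)$ classes thus takes $O(N^\gamma)$ time per round.
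\end{proof}

\paragraph{Remarks.}
The lower bounds above are conditional, and they do not determine the best exponent for unrestricted algorithms. For polynomially bounded integer weights, Corollary~\ref{cor:lower} and Theorem~\ref{thm:minplus} place that exponent between the corresponding exponents of minimum-weight clique and of min-plus multiplication. We do not know whether truly subcubic time is possible for arbitrary real weights.

\begin{thebibliography}{99}\small
\bibitem{ABV} A.~Abboud, A.~Backurs and V.~Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. \emph{SIAM J. Comput.} 47(6):2527--2555, 2018.
\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AKKL} R.~Anderson, S.~Kannan, H.~Karloff and R.~E. Ladner. Thresholds and optimal binary comparison search trees. \emph{J. Algorithms} 44:338--358, 2002.
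\bibitem{ACMSV} S.~Atalig, M.~Chrobak, E.~Mousavian, J.~Sgall and P.~Vesel\'y. Structural properties of search trees with 2-way comparisons. arXiv:2311.02224, 2023.
\bibitem{CGMY} M.~Chrobak, M.~Golin, J.~I. Munro and N.~E. Young. A simple algorithm for optimal search trees with two-way comparisons. \emph{ACM Trans. Algorithms} 18(1):2:1--2:11, 2021. arXiv:2103.01084.
\bibitem{CY} M.~Chrobak and N.~E. Young. Classification via two-way comparisons. arXiv:2302.09692, 2023.
\bibitem{DFGM} Y.~Dagan, Y.~Filmus, A.~Gabizon and S.~Moran. Twenty (simple) questions. In \emph{STOC}, 2017. arXiv:1611.01655.
\bibitem{HT} T.~C. Hu and A.~C. Tucker. Optimal computer search trees and variable-length alphabetical codes. \emph{SIAM J. Appl. Math.} 21:514--532, 1971.
\bibitem{Knuth71} D.~E. Knuth. Optimum binary search trees. \emph{Acta Informatica} 1:14--25, 1971.
\bibitem{Knuth98} D.~E. Knuth. \emph{The Art of Computer Programming}, Vol.~3, 2nd edition. Addison-Wesley, 1998.
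\bibitem{NP} J.~Ne\v set\v ril and S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.} 26(2):415--419, 1985.
\bibitem{SY} B.~Saha and C.~Ye. Simple, faster $(\min,+)$ matrix multiplication and APSP. arXiv:2610.20297, 2026.
\bibitem{Valiant} L.~G. Valiant. General context-free recognition in less than cubic time. \emph{J. Comput. System Sci.} 10(2):308--315, 1975.
\bibitem{Yeung} R.~W. Yeung. Alphabetic codes revisited. \emph{IEEE Trans. Inform. Theory} 37(3):564--572, 1991.
\end{thebibliography}

\section*{Appendices}
\appendix

\section{Proofs of Lemmas~\ref{lem:side} and~\ref{lem:balance}}\label{app:side}

\begin{proof}[Proof of Lemma~\ref{lem:side}]
We use the generalized rotation of~\cite{CY}. Let $u'$ be the sibling of $u$. The test at $u$ would give the same outcome on all items of $S_{u'}$. Let $q$ be the child of $u$ for the other outcome. If $u$ is an equality test, $q$ is the leaf of its key, so in all cases $w(q)\ge\sw(u)$.

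Doing the test of $u$ before that of $p$ moves $T_q$ up one level and $T_{u'}$ down one level, and changes no other depth. By optimality $w(u')\ge w(q)$. Also $w(u)\ge w(q)$. Since $\sw(p)$ is $w(u)$ or $w(u')$, we get $\sw(p)\ge w(q)\ge\sw(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
The \emph{side child} of an equality test is its key's leaf, and that of a cut is a lighter child. The other child is the \emph{main child}. Follow main children from $u$, obtaining $u=u_1,u_2,\ldots$. If one of $u_2,u_3,u_4$ is a leaf, then by Lemma~\ref{lem:side} all other items of $S_u$ weigh at most $3\sw(u)$ in total. Otherwise we claim that
\begin{equation}\label{eq:four}
w(u_5)\le\sw(u_1)+\sw(u_2)+\sw(u_3)+\sw(u_4).
\end{equation}

Give an equality test to $k$ the \emph{position} $k$, and a cut after $a$ the position $a+\frac12$. Sort the distinct positions of $u_1,\ldots,u_4$. Let $z$ be the third of them if it belongs to a cut, and the third minus $\frac12$ otherwise. The cut at $z$ is permitted. Two of the four tests are constant on the items left of $z$, and the other two are constant on the items right of $z$.

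Put the cut at $z$ above two copies of $T_u$, and splice out every node that has only one possible outcome. No item moves down by more than one level, and each item of $S_{u_5}$ moves up by at least one. Optimality gives~\eqref{eq:four}.

As $w(u)$ is the sum of the two sides of~\eqref{eq:four}, we get $w(u)\le8\sw(u)$ and $w(u_5)\le w(u)/2$. Any internal node four edges below $u$, other than $u_5$, lies in the subtree of the side child of some cut in $T_u$. So it also has weight at most $w(u)/2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:compile}}\label{app:compile}

We may assume that $B$ exceeds a suitable constant. Let $m=B+4$. The script is a sequence of gadgets. Between gadgets we write $Y=K+V$, where $K$ is the same in all runs and is known when the script is built. Between instructions,
\[
V=8\rho+\sum_d\sigma_d\,2^{\,m+D+1-d},
\]
where $\sigma_d$ is the $d$th bit from the bottom of the stack. Note that $8\rho<2^{m-1}$, and that the stack occupies bits above $m$.

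Any amount that is added to $Y$ in all runs is absorbed into $K$. In particular, ticks let us give $K$ any desired residue modulo $2^{m+1}$, or modulo a smaller power of two. A constant can also be moved from $K$ to $V$ without any step. This implements $\op{add}$.

\paragraph{A control bit.}
The next four gadgets use bit $0$ of $V$ to hold a temporary bit $\beta$.

\smallskip\noindent
$\op{check}(r)$, for $r\le m$. Tick until $K\equiv0\pmod{2^{m+1}}$, then do $\op{probe}(r)$. This fails exactly when bit $r$ of $V$ is $1$.

\smallskip\noindent
$\op{guess}(p)$, used when $V\equiv0\pmod8$. Tick until $K\equiv0\pmod4$, then do $\op{choice}(0,p)$. Both options pass. The effect is to add a freely chosen $\beta\in\{0,1\}$ to $V$ and pay $\beta p$.

\smallskip\noindent
$\op{erase}$, used when $V\equiv\beta\pmod8$. Tick until $K\equiv1\pmod4$, then do $\op{choice}(0,0)$. Exactly one option passes, and it adds $3-\beta$ to $Y$. The effect is to subtract $\beta$ from $V$.

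\smallskip\noindent
$\op{shift}(c)$, used when $V\equiv\beta\pmod8$, adds $8\beta c$ to $V$. To build it, suppose that $V\bmod8$ is a known function of $\beta$ whose two values differ by an odd number. We add $2\beta$ to $V$ in $O(1)$ steps, as follows.
\begin{enumerate}
\item Tick until $Y\bmod8\in\{0,4\}$ when $\beta=0$, and $Y\bmod8<4$ when $\beta=1$. One of the two values $0,4$ achieves both.
\item Do $\op{choice}(1,0)$. The \emph{intended} option is $\op{probe}(1)$ when $\beta=0$ and $\op{probe}(2)$ when $\beta=1$. It passes.
\item The two intended values of $Y$ differ by an odd number. Tick until they are $0$ and $1$ modulo $4$, in some order, and then do $\op{probe}(1)$.
\end{enumerate}
An unintended option changes $Y$ by $2$ relative to the intended one, so it fails by the end of step 3. Exchanging the roles of $\beta=0$ and $\beta=1$ adds $2(1-\beta)$ instead, which amounts to subtracting $2\beta$ from $V$. Both versions preserve the assumption on $V\bmod 8$. So $4|c|$ repetitions implement $\op{shift}(c)$.

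\smallskip
Two more instructions can now be implemented:
\begin{align*}
\op{maybe}(c):&\quad \op{guess}(0),\ \op{shift}(c),\ \op{erase};\\
\op{if}(r,c,p):&\quad \op{guess}(p),\ \op{shift}(-2^r),\ \op{check}(r+3),\ \op{shift}(2^r+c),\ \op{erase}.
\end{align*}
In the second line, the first shift flips bit $r+3$ of $V$ exactly when $\beta=1$. So the check passes exactly when $\beta$ equals the original value of that bit. This construction works for all $r\le m-3$, so it can also read and write bit $m$ of $V$.

To implement $\op{push}(r)$, do $\op{if}(r,2^{m-3},0)$ and then move bit $m$ of $V$ to the new top of the stack. To implement $\op{pop}(c)$, move the top of the stack to bit $m$ and then do $\op{if}(m-3,\,c-2^{m-3},\,0)$. It remains to implement the two moves.

\paragraph{Towers.}
Let $I$ be a set of at most $2^{m-1}$ bit positions, each at least $m$. The \emph{rigid tower} on $I$ does $\op{probe}(r)$ for each $r\in I$ in increasing order, followed by $2^m-|I|$ ticks. The \emph{flexible tower} uses $\op{choice}(r,0)$ in place of $\op{probe}(r)$. We use towers only when $Y\bmod2^m<2^{m-1}$, so the extra units added by the probes do not carry into bit $m$. This gives two facts.
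\begin{itemize}
\item A rigid tower passes exactly when the bits of $Y$ in $I$ are all $0$. It adds $2^m+\sum_{r\in I}2^r$.
\item A flexible tower on $[m,t-1]$ adds $2^t+\Delta$, where $\Delta$ is the sum of $2^r$ over the positions $r$ at which the larger option is taken. So $\Delta$ is a multiple of $2^m$ in $[0,2^t-2^m]$. The selection $\Delta=0$ passes if bits $m,\ldots,t-1$ of $Y$ are $0$. The selection $\Delta=2^t-2^m$ passes if bits $m+1,\ldots,t$ are $0$.
\end{itemize}

Suppose that $t>m$ and that bits $m+1,\ldots,t-1$ of $V$ are $0$. To \emph{align at $t$}, first tick until $K\equiv0\pmod{2^{m+1}}$. Then use the rigid tower on those positions in $[m+1,t-1]$ where $K$ has a $0$, followed by $2^m$ ticks. This always passes, and raises $K$ to the next multiple of $2^t$. Aligning once or twice makes $K$ a multiple of $2^{t+1}$. Both moves below begin in this way, with $t$ the position of the stack cell concerned.

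\paragraph{Moving a bit from position $m$ to position $t$.}
Here $Y\equiv8\rho+\sigma2^m\pmod{2^{t+1}}$, where $\sigma$ is the bit to be moved. Use the flexible tower on $[m,t-1]$, and then the rigid tower on $[m,t-1]$.

The rigid tower passes exactly when $\sigma2^m+\Delta\equiv0\pmod{2^t}$, that is, when $\Delta=\sigma(2^t-2^m)$. This selection passes the flexible tower. In total $Y$ increases by a constant plus $\sigma(2^t-2^m)$, as required.

\paragraph{Moving a bit from position $t$ to position $m$.}
Here $Y\equiv8\rho+\sigma2^t\pmod{2^{t+1}}$. Use the flexible tower on $[m,t-1]$, then $2^m$ ticks, and then the rigid tower on $[m+1,t]$.

The rigid tower passes exactly when
\[
\bigl((\sigma+1)2^t+2^m+\Delta\bigr)\bmod2^{t+1}\in\{0,2^m\}.
\]
For $\sigma=0$ this means $\Delta=2^t-2^m$, and for $\sigma=1$ it means $\Delta=0$. In each case the selection passes the flexible tower. In total $Y$ increases by a constant plus $\sigma(2^m-2^t)$, as required.

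\paragraph{Closing the script.}
The runs of the script built so far correspond exactly to the executions of the program, with the same payments. Each instruction takes $O(2^m)$ steps and increases $Y$ by $O(2^{m+D})$.

At the end $V=0$, so $Y=K=O(\ell2^{m+D})$ in every run. Take the least $t$ with $2^t>K+2^{m+1}$, align at $t$, and omit the last tick. Every run now ends with $Y=2^t-1$, so the script is $Z$-closed for $Z=2^{t+2}=O(\ell2^{B+D})$. This last alignment alone has more than $2^B$ ticks.

Finally, each tower has at most $D+\log\ell+O(1)$ positions. Since $D\le\ell\le2^B$, this is at most $2^{m-1}$, as assumed.\qed

\end{document}
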